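\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\del}{\partial}
\newcommand{\Fz}{F^{(0)}}

\newtheorem{theo}{\textsc{Theorem}}[section]
\newtheorem{lemma}{\textsc{Lemma}}[section]
\newtheorem{prop}{\textsc{Proposition}}[section]
\theoremstyle{definition}
\newtheorem{defi}{\textsc{Definition}}[section]
\newtheorem{rem}{\textsc{Remark}}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The optimal existence time for fermionic majorants]{The optimal existence time for majorants of the fermionic effective action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the fermionic effective action can be bounded, uniformly in the number of fields, in terms of the Gram constant $\gamma$ and the decay constant $\tau$ of the covariance and the norm $\Fz(z)$ of the bare action. For charge-conserving interactions we construct a Hamilton-Jacobi majorant which exists as long as $\gamma^2+\tau w\,(\Fz)'(w)<w^2$ for some $w>0$. This condition is optimal for every $\Fz$. For $\Fz(z)=\alpha z^4$ it reads $16\alpha\tau\gamma^2<1$. We also obtain bounds on the correlation functions and the free energy which are optimal in every order of perturbation theory. For arbitrary even interactions we determine the admissible coupling up to a factor of two.
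\end{abstract}

\maketitle

\section{Introduction}

Any nonperturbative use of Polchinski's equation \cite{Pol} requires bounds on the effective action that do not depend on the number of field variables. For fermions such bounds hold at weak coupling. They involve three data: a Gram constant $\gamma$ of the covariance, its decay constant $\tau$, and the generating function $\Fz(z)$ of the norms of the bare vertices. We ask exactly how far these data control the flow.

Brydges and Kennedy \cite{BK} showed that solutions of Polchinski's equation can be majorized by solutions of a Hamilton-Jacobi equation in two variables. The fermionic version of their argument, due to Brydges and Wright \cite{BW}, turned out to be incomplete \cite{BWerr}. Convergence can instead be proved with tree formulas \cite{Les,AR,SW} or by repeated integration by parts \cite{FMRT,FKT}. Renormalized models have recently been constructed from the flow equation in \cite{Duch,Gre}.

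For a charge-conserving quartic interaction with $\Fz(z)=\alpha z^4$, convergence criteria take the form $c\,\alpha\tau\gamma^2<1$. The theorem of Salmhofer and Wieczerkowski \cite{SW} gives $c=64$, and the binary tree expansion of Obernolte and Salmhofer \cite{OS} gives a larger constant. Summing a tree expansion exactly, with Gram's inequality for the loop lines, gives $c=27$.

Kroschinsky, Marchetti and Salmhofer \cite{KMS} returned to the Hamilton-Jacobi approach. Their main result, \cite[Theorem 5.1]{KMS}, states that for polynomial $\Fz$ a certain integral equation provides a majorant on some time interval $[0,t_0]$. Our aim is to replace this short interval by the largest possible one. For charge-conserving interactions and analytic $\Fz$, we construct a majorant for all times $t$ at which
\begin{equation}\label{intro}
\gamma(t)^2+\tau(t)\,w\,(\Fz)'(w)<w^2\qquad\text{for some }w>0 .
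\end{equation}
We then show, for every $\Fz$, that a large-$N$ vector model blows up when (\ref{intro}) ceases to hold. In particular, the optimal constant is $c=16$. A different majorant equation is needed for this, because the one in \cite{KMS} in general has no finite solution with the properties stated there; see Appendix \ref{appB}.

The proof combines two known ideas. One is to integrate by parts one field at a time, as in the expansion of Feldman, Magnen, Rivasseau and Trubowitz \cite{FMRT}. The other is the observation of Pedra and Salmhofer \cite{PS} that Gram's inequality survives a chronological ordering. The gain over tree expansions comes from integrating by parts only the fields of one charge until none is left, and only then passing to the other charge. In a vacuum graph the fields of the second charge never generate a tree line.

If the covariance is the identity and the interaction depends only on the products $\psi_x\bar\psi_x$, the model is a polymer gas. Then (\ref{intro}) is the condition of Gruber and Kunz \cite{GK}, and in the quartic case a bound of Heilmann-Lieb type \cite{HL}. Our result says that this condition remains sufficient for all Gram covariances and all charge-conserving interactions. The extremal model is such a gas, and we analyse it by a positivity argument familiar from \cite{She,SS}.

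Sections \ref{secG} and \ref{secN} contain the notation and the Gram estimate. In Section \ref{secRG} we derive a closed system of inequalities for the correlations and solve it. The main results, Theorems \ref{main} and \ref{sharp}, are stated and proved in Section \ref{secM}. There we also treat interactions that violate charge conservation, for which we do not obtain the optimal constant. Quartic interactions are discussed in Section \ref{secQ}. Appendix \ref{appA} supplies what we need about the Hamilton-Jacobi equation.

\section{Grassmann Algebras and Gaussian Integrals}\label{secG}

Let $\cG$ be the complex Grassmann algebra with generators $\psi_1,\dots,\psi_{2n}$, and let $\del_i$ be the left derivative with respect to $\psi_i$. The indices are divided into two \emph{charges}, $I_+=\{1,\dots,n\}$ and $I_-=\{n+1,\dots,2n\}$, and we write $\bar\psi_x=\psi_{n+x}$. Every $P\in\cG$ has a unique expansion
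\[
P=\sum_{J\subset\{1,\dots,2n\}}\zeta_J\Psi_J,\qquad \Psi_J=\psi_{i_1}\cdots\psi_{i_p}\quad\text{for }J=\{i_1<\dots<i_p\},
\]
and we set $P(0)=\zeta_\emptyset$.

\begin{defi}
$P$ is \emph{even} if $\zeta_J=0$ for odd $|J|$. It is \emph{neutral}, or charge-conserving, if $\zeta_J=0$ unless $|J\cap I_+|=|J\cap I_-|$.
\end{defi}

A covariance is a matrix
\begin{equation}\label{block}
A=\begin{pmatrix}0&C\\-C^T&0\end{pmatrix},\qquad C\in M_n(\bC).
\end{equation}
Here $C$ need not be symmetric or invertible. The Gaussian convolution and the Gaussian expectation are
\begin{equation}\label{conv}
\mu_A*P=e^{\frac12\Delta_A}P,\qquad \E_A[P]=(\mu_A*P)(0),\qquad \Delta_A=\sum_{i,j}A_{ij}\del_j\del_i .
\end{equation}
With this sign convention, $\E_A[\psi_{x_1}\bar\psi_{y_1}\cdots\psi_{x_k}\bar\psi_{y_k}]=\det(C_{x_iy_j})$. The convolution commutes with all $\del_i$, and $\mu_{A+B}*P=\mu_B*(\mu_A*P)$. The commutator of $\frac12\Delta_A$ with left multiplication by $\psi_i$ is $\sum_jA_{ij}\del_j$. This gives the integration by parts formula
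\begin{equation}\label{ibp}
\mu_A*(\psi_iP)=\psi_i\,(\mu_A*P)+\sum_jA_{ij}\,\mu_A*(\del_jP).
\end{equation}

\section{Norms and Gram Bounds}\label{secN}

We use the norms of \cite{KMS}. For a covariance $A$ and an even element $f=\sum_J\zeta_J\Psi_J$, they are
\begin{equation}\label{norms}
\|A\|=\max_i\sum_j|A_{ij}|,\qquad f_m=\frac1{2m}\max_i\sum_{J\ni i,\ |J|=2m}|\zeta_J|,\qquad \|f\|_z=\sum_{m\ge1}f_mz^{2m}.
\end{equation}
On $\bC^h$ we write $v\cdot v'=\sum_kv_kv'_k$ for the bilinear product and $|v|$ for the Hermitian norm.

\begin{defi}
A number $\gamma$ is a \emph{Gram constant} of $A$ if there are vectors $e_1,\dots,e_{2n}$ in some $\bC^h$ such that $|e_i|\le\gamma$ and $C_{xy}=e_x\cdot e_{n+y}$.
\end{defi}

\begin{rem}\label{remsigma}
In \cite{KMS} it is assumed that $C=C^+-C^-$ with positive matrices $C^\pm$, and the estimates use a number $\sigma^2\ge4\max_{\pm,x}C^\pm_{xx}$. Write $C^\pm_{xy}=\overline{a^\pm_x}\cdot a^\pm_y$ and take $e_x=(\overline{a^+_x},\overline{a^-_x})$, $e_{n+y}=(a^+_y,-a^-_y)$. This shows that $\gamma^2=\sigma^2/2$ is admissible.
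\end{rem}

Fix a Gram representation. For $\omega\in\{+,-\}$ and $v\in\bC^h$ let
\[
\iota^\omega_v=\sum_{j\in I_\omega}(v\cdot e_j)\,\del_j .
\]
These operators anticommute with each other. Moreover,
\begin{equation}\label{car}
\iota^\omega_v\psi_j+\psi_j\iota^\omega_v=v\cdot e_j\quad(j\in I_\omega),\qquad\quad \sum_jA_{ij}\del_j=\pm\iota^\omega_{e_i}\quad(i\in I_{-\omega}).
\end{equation}

\begin{defi}
$\cW^\omega_{b,d}$ is the set of elements of $\cG$ obtained from $1$ by applying, in any order, $b$ left multiplications by generators $\psi_j$ with $j\in I_\omega$ and $d$ operators $\iota^\omega_v$ with $|v|\le\gamma$.
\end{defi}

An element of $\cW^\omega_{b,d}$ contains only generators of charge $\omega$. It is homogeneous of degree $b-d$, and it vanishes if $d>b$. The next lemma is a step-by-step form of the chronological Gram estimate of \cite{PS}.

\begin{lemma}\label{gram}
Let $R\in\cW^\omega_{b,d}$.
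\begin{enumerate}
\item[(a)] If $b\ge1$, then $R=\pm\psi_jR'+cR''$ with $j\in I_\omega$, $R'\in\cW^\omega_{b-1,d}$, $R''\in\cW^\omega_{b-1,d-1}$ and $|c|\le\gamma^2$. The second term is absent if $d=0$.
\item[(b)] The sum of the absolute values of the coefficients of $R$ is at most $\binom bd\gamma^{2d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $\omega$. Singling out the last multiplication, write $R=\iota_{v_1}\cdots\iota_{v_r}\psi_jR_0$, and put $R'=\iota_{v_1}\cdots\iota_{v_r}R_0$. If $r=0$, then $R=\psi_jR'$. The product $\iota_{v_1}\cdots\iota_{v_r}$ is multilinear and alternating in the $v_i$, so $R=R'=0$ if they are linearly dependent.

In the remaining case the $v_i$ span a space of dimension $r\ge1$. On this space the functional $v\mapsto v\cdot e_j$ has a kernel of dimension at least $r-1$. Hence the space has an orthogonal basis $v'_1,\dots,v'_r$ with $|v'_i|=\gamma$ for all $i$ and $v'_i\cdot e_j=0$ for $i\ge2$. We have $\iota_{v_1}\cdots\iota_{v_r}=\beta\,\iota_{v'_1}\cdots\iota_{v'_r}$, where $\beta$ is the determinant of the change of basis. Hadamard's inequality gives $|\beta|\le1$. By (\ref{car}),
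\[
R=(-1)^r\psi_jR'+(-1)^{r-1}\beta\,(v'_1\cdot e_j)\;\iota_{v'_2}\cdots\iota_{v'_r}R_0 ,
\]
which proves (a). Part (b) is clear for $b=0$. For $b\ge1$ it follows by induction from (a) and Pascal's rule.
\end{proof}

\section{The Effective Action and the Schwinger-Dyson Inequalities}\label{secRG}

The following data are fixed and independent of $n$:
\begin{itemize}
\item a power series $\Fz(z)=\sum_{m\ge1}\Fz_mz^{2m}$ with nonnegative coefficients and positive radius of convergence;
\item continuous nondecreasing functions $\gamma(t)$ and $\tau(t)$ of $t\ge0$, which vanish at $t=0$ and are positive for $t>0$.
\end{itemize}
A \emph{model} consists of a bare action and a family of covariances. The bare action $f\in\cG$ is even, with $f(0)=0$ and $f_m\le\Fz_m$ for all $m$. The covariance $A(t)$ is $C^1$ in $t$, has Gram constant $\gamma(t)$, and satisfies $\|A(t)\|\le\tau(t)$. By Remark \ref{remsigma}, the setting of \cite{KMS} corresponds to
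\begin{equation}\label{dict}
\gamma(t)^2=\tfrac12\sigma^2_{(0,t)},\qquad \tau(t)=\int_0^t\|\dot A(s)\|\,ds .
\end{equation}

The partition function and the normalized effective action are
\begin{equation}\label{eff}
Z(t)=\E_{A(t)}[e^{-f}],\qquad f(t,\Psi)=-\log\frac{(\mu_{A(t)}*e^{-f})(\Psi)}{Z(t)} .
\end{equation}
The effective action is defined, and solves Polchinski's equation, as long as $Z(t)\ne0$. It is even, and we denote its norm coefficients (\ref{norms}) by $F_k(t)$.

For the rest of this section we fix $t>0$ and omit it from the notation. Introduce a formal parameter $\lambda$, and for $P\in\cG$ define
\[
\langle P\rangle=\frac{\mu_A*(e^{-\lambda f}P)}{\mu_A*e^{-\lambda f}}\in\cG[[\lambda]].
\]
The denominator is even, hence central, and it equals $1$ at $\lambda=0$. Applying (\ref{ibp}) to $e^{-\lambda f}P$ gives the Schwinger-Dyson equation
\begin{equation}\label{SD}
\langle\psi_iP\rangle=\psi_i\langle P\rangle+\sum_jA_{ij}\langle\del_jP\rangle-\lambda\sum_jA_{ij}\langle(\del_jf)P\rangle .
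\end{equation}

To $Q=\sum_{\ell,J}Q_{\ell,J}\lambda^\ell\Psi_J$ we associate the series
\[
[Q]=\sum_{\ell,J}|Q_{\ell,J}|\,\lambda^\ell z^{|J|}.
\]
We work with series in $\lambda$ and $z$ whose coefficients lie in $[0,\infty]$, with $0\cdot\infty=0$. The order $\preceq$, and all suprema, are understood coefficientwise. Clearly $[Q+Q']\preceq[Q]+[Q']$ and $[\psi_iQ]\preceq z[Q]$.

Let $\cP_{a,b,d}$ be the set of all products
\[
\psi_{i_1}\cdots\psi_{i_a}R,\qquad i_1,\dots,i_a\in I_{-\omega},\quad R\in\cW^\omega_{b,d},
\]
where \emph{both} values of $\omega$ are allowed. Define
\[
M_{a,b,d}=\sup_{P\in\cP_{a,b,d}}\,[\langle P\rangle].
\]
Then $M_{0,0,0}=1$, and $M_{a,b,d}=0$ for $d>b$. We also put $M_{a,b,-1}=0$ and
\[
S_{a,b,d}=\sum_{m\ge1}2m\Fz_m\sup_{a'+b'=2m-1}M_{a+a',b+b',d},\qquad
S^0_{a,b,d}=\sum_{m\ge1}2m\Fz_m\,M_{a+m,b+m-1,d}.
\]

\begin{prop}\label{ineqs}
For all $a,b,d\ge0$ and all $i$,
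\begin{align}
M_{a+1,b,d}&\preceq zM_{a,b,d}+M_{a,b,d+1}+\lambda\tau S_{a,b,d},\label{I1}\\
M_{0,b,d}&\preceq\tbinom bd\gamma^{2d}M_{b-d,0,0}\qquad(d\le b),\label{I2}\\
M_{0,b+1,d}&\preceq zM_{0,b,d}+\gamma^2M_{0,b,d-1}+\lambda\tau S_{0,b,d},\label{I3}\\
{[\langle\del_if\rangle]}&\preceq S_{0,0,0}.\label{I4}
\end{align}
If $f$ is neutral, then $S$ can be replaced by $S^0$ in $(\ref{I1})$ and $(\ref{I4})$.
\end{prop}

\begin{proof}
Let $P=\psi_{i_1}\cdots\psi_{i_a}R\in\cP_{a,b,d}$ with $R\in\cW^\omega_{b,d}$. Multiply $P$ by a monomial with $a'$ generators of charge $-\omega$ and $b'$ generators of charge $\omega$. Up to a sign, the result lies in $\cP_{a+a',b+b',d}$. The coefficients of degree $2m-1$ in $\del_jf$ have absolute sum at most $2m\Fz_m$. Therefore
\begin{equation}\label{vertex}
[\langle(\del_jf)P\rangle]\preceq S_{a,b,d}.
\end{equation}
If $f$ is neutral and $j\in I_\omega$, only $(a',b')=(m,m-1)$ occurs, and (\ref{vertex}) holds with $S^0$. For $P=1$ the sign $\omega$ is at our disposal, so we obtain (\ref{I4}) in both versions.

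To prove (\ref{I1}), use (\ref{SD}) with $i\in I_{-\omega}$. Only indices $j\in I_\omega$ contribute. By (\ref{car}), $\sum_jA_{ij}\del_jP=\pm\psi_{i_1}\cdots\psi_{i_a}\iota^\omega_{e_i}R$, which up to its sign is a single element of $\cP_{a,b,d+1}$. The last term of (\ref{SD}) is bounded by (\ref{vertex}) and $\|A\|\le\tau$.

Every monomial of degree $b-d$ in generators of a single charge belongs to $\cP_{b-d,0,0}$. Hence (\ref{I2}) follows from Lemma \ref{gram}(b). This is the step in which the two charges exchange their roles.

Finally, let $R\in\cW^\omega_{b+1,d}$ and write $R=\pm\psi_jR'+cR''$ by Lemma \ref{gram}(a). Apply (\ref{SD}) to $\psi_jR'$. The middle term vanishes, because $R'$ contains no generator of charge $-\omega$. With (\ref{vertex}) this gives (\ref{I3}).
\end{proof}

We now solve these inequalities. For $g>0$ let
\begin{equation}\label{HV}
H(\rho)=\sum_{m\ge1}2m\Fz_m\rho^m,\qquad V(p)=\sum_{m\ge1}2m\Fz_m\,p^m\Big(p+\frac{\gamma^2}g\Big)^{m-1}.
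\end{equation}
Thus $H(w^2)=w\,(\Fz)'(w)$. Each fixed point equation in the next proposition determines a unique series, by recursion on the order in $\lambda$.

\begin{prop}\label{solve}
\
\begin{enumerate}
\item[(a)] Let $f$ be neutral, $g>0$, and $p=z+g+\lambda\tau V(p)$. Then $M_{a,b,d}\preceq p^a(p+\gamma^2/g)^bg^d$.
\item[(b)] Let $f$ be neutral and $\rho=\gamma^2+\lambda\tau H(\rho)$. Then $M_{a,b,d}|_{z=0}\preceq(\rho/\gamma)^a\gamma^{b+d}$.
\item[(c)] Let $f$ be even and $p=z+\gamma+\lambda\tau(\Fz)'(p)$. Then $M_{a,b,d}\preceq p^{a+b}\gamma^d$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $q=p+\gamma^2/g$. We use induction on the order $\ell$ in $\lambda$. Assume that the bound holds in all orders below $\ell$, for all $a,b,d$. The inequalities that follow refer to the coefficient of $\lambda^\ell$.

By the induction hypothesis, $\lambda\tau S^0_{a,b,d}\preceq p^aq^bg^d\,\lambda\tau V(p)$. If the bound holds for $(a,b,d)$ and $(a,b,d+1)$, then (\ref{I1}) gives
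\[
M_{a+1,b,d}\preceq p^aq^bg^d\big(z+g+\lambda\tau V(p)\big)=p^{a+1}q^bg^d .
\]
For each fixed $b$ it is therefore enough to verify the bound for $a=0$ and all $d$.

For $b=0$ this is immediate, since $M_{0,0,0}=1$ and $M_{0,0,d}=0$ for $d>0$. In particular, $M_{a,0,0}\preceq p^a$ for all $a$. For $b>0$ and $d\le b$ we insert this into (\ref{I2}) and use the binomial theorem:
\[
M_{0,b,d}\preceq g^d\binom bd\Big(\frac{\gamma^2}g\Big)^dp^{b-d}\preceq g^dq^b .
\]
This completes the induction.

(b) Set $z=0$ and use the weights $p=\rho/\gamma$ and $q=g=\gamma$. They satisfy
\[
p=g+\lambda\tau\sum_m2m\Fz_mp^mq^{m-1},
\]
so the same induction reduces the claim to $a=0$. The functional $\E_A$ vanishes on monomials that are not neutral. Since $f$ is neutral, $M_{k,0,0}|_{z=0}=0$ for $k\ge1$. By (\ref{I2}), $M_{0,b,d}|_{z=0}$ vanishes unless $b=d$, and in that case it is bounded by $\gamma^{2d}=\gamma^{b+d}$.

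(c) Now the induction hypothesis gives $\lambda\tau S_{a,b,d}\preceq p^{a+b}\gamma^d\,\lambda\tau(\Fz)'(p)$, and (\ref{I1}) again reduces the claim to $a=0$. For $a=0$ we use induction on $b$. By (\ref{I3}),
\[
M_{0,b+1,d}\preceq p^b\gamma^d\big(z+\gamma+\lambda\tau(\Fz)'(p)\big)=p^{b+1}\gamma^d .\qedhere
\]
\end{proof}

\section{The Majorant and its Existence Time}\label{secM}

The times $t\ge0$ for which
\begin{equation}\label{cond}
\gamma(t)^2+\tau(t)H(\rho_0)<\rho_0\qquad\text{for some }\rho_0>0
\end{equation}
form an interval $[0,t_*)$ with $0<t_*\le\infty$. This is condition (\ref{intro}) with $\rho_0=w^2$. We write $V_t$ for the series $V$ in (\ref{HV}) with $\gamma=\gamma(t)$.

\begin{theo}\label{main}
Let $0<t_0<t_*$. Choose $\rho_0>0$ and $\delta\in(0,1)$ with $\gamma(t_0)^2+\tau(t_0)H(\rho_0)\le(1-\delta)\rho_0$, and set
\[
p_0=\sqrt{\delta\rho_0/2},\qquad z_0=\frac{\delta p_0}2,\qquad g=\frac{\gamma(t_0)^2\,p_0}{\rho_0-p_0^2}.
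\]
Then for every model with a neutral bare action and every $t\in[0,t_0]$ we have $Z(t)\ne0$, and the following holds.

\textup{(a)} The Hamilton-Jacobi problem
\begin{equation}\label{HJ}
\frac{\del\varphi}{\del s}=\frac12\Big(\frac{\del\varphi}{\del z}\Big)^2,\qquad\varphi(0,z)=\int_0^zV_t(g+y)\,dy
\end{equation}
has a power series solution which converges for $|s|\le\tau(t_0)$ and $|z|\le z_0$. Let $\phi_k(t)$ be the coefficient of $z^{2k}$ in $\varphi(\tau(t),z)$. The functions $\phi_k$ are continuous, nondecreasing and independent of $n$, and
\begin{equation}\label{maj}
F_k(t)\le\phi_k(t)\quad\text{for all }k\ge1,\qquad\quad\sum_{k\ge1}\phi_k(t)z_0^{2k}\le\frac{\delta^2}8H(\rho_0).
\end{equation}

\textup{(b)} Let $\rho(\lambda)$ be the series solving $\rho=\gamma(t)^2+\lambda\tau(t)H(\rho)$. Then $\rho(1)\le\rho_0$. For $|J|=2k$, order by order in $\lambda$,
\begin{equation}\label{corr}
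\bigg[\frac{\E_{A(t)}[\Psi_Je^{-\lambda f}]}{\E_{A(t)}[e^{-\lambda f}]}\bigg]\preceq\rho^k,\qquad
\bigg[\frac1{2n}\frac{\del}{\del\lambda}\log\E_{A(t)}[e^{-\lambda f}]\bigg]\preceq\sum_{m\ge1}\Fz_m\rho^m .
\end{equation}
\end{theo}

\begin{proof}
At $t=0$ the covariance vanishes, so the estimates on the model are trivial. We may thus assume $t>0$ when we apply Section \ref{secRG}.

We begin with (b). The iterates of $\rho\mapsto\gamma(t)^2+\lambda\tau(t)H(\rho)$, started at $0$, increase coefficientwise to $\rho(\lambda)$. At $\lambda=1$ each of them is at most $\rho_0$, and hence $\rho(1)\le\rho_0$.

The first quotient in (\ref{corr}) is $\langle\Psi_J\rangle(0)$. It vanishes unless $\Psi_J$ is neutral. In the neutral case $\Psi_J\in\cP_{k,k,0}$, and Proposition \ref{solve}(b) gives the first bound. The second follows from the first, because
\begin{equation}\label{dlog}
\frac{\del}{\del\lambda}\log\E_{A(t)}[e^{-\lambda f}]=-\langle f\rangle(0),\qquad\sum_{|J|=2m}|\zeta_J|\le2n\Fz_m .
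\end{equation}

It follows that the formal logarithm of the polynomial $\lambda\mapsto\E_{A(t)}[e^{-\lambda f}]$ converges absolutely for $|\lambda|\le1$. The polynomial is the exponential of this series, so it has no zero in the closed unit disk. In particular $Z(t)\ne0$. The coefficients of any $\langle P\rangle$ are rational functions of $\lambda$ whose denominators are powers of this polynomial. They are therefore given by their Taylor series at $\lambda=1$.

We turn to (a). The choice of $g$ gives $p_0(p_0+\gamma(t_0)^2/g)=\rho_0$, and therefore
\[
V_t(p_0)\le V_{t_0}(p_0)=p_0H(\rho_0)/\rho_0 .
\]
Since $\gamma(t_0)^2\le(1-\delta/2)\rho_0$, we also have
\[
\frac g{p_0}=\frac{\gamma(t_0)^2}{(1-\delta/2)\rho_0}\le\frac{\gamma(t_0)^2}{\rho_0}+\frac\delta2 .
\]
Together these imply $z_0+g+\tau(t_0)V_t(p_0)\le p_0$. Lemma \ref{HJlemma} now provides the solution $\varphi$ of (\ref{HJ}). Its derivative $u=\del_z\varphi$ satisfies $u=V_t(z+g+su)$ and $u(\tau(t_0),z_0)\le V_t(p_0)$.

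Consequently $p=z+g+\lambda\tau(t)\,u(\lambda\tau(t),z)$ is the series of Proposition \ref{solve}(a). By that proposition and (\ref{I4}),
\[
[\langle\del_if\rangle]\preceq S^0_{0,0,0}\preceq V_t(p)=u(\lambda\tau(t),z)\qquad\text{for all }i .
\]
Differentiation of (\ref{eff}) shows that $\del_if(t,\Psi)=\langle\del_if\rangle|_{\lambda=1}$. We set $\lambda=1$, compare the coefficients of $z^{2k-1}$, and take the maximum over $i$. This gives $2kF_k(t)\le2k\phi_k(t)$. Furthermore,
\[
\sum_{k\ge1}\phi_k(t)z_0^{2k}\le\frac{z_0}2\,u(\tau(t),z_0)\le\frac{z_0p_0H(\rho_0)}{2\rho_0}=\frac{\delta^2}8H(\rho_0).
\]
Finally, $\phi_k(t)$ is a power series in $\gamma(t)^2$ and $\tau(t)$ with nonnegative coefficients, and it converges at $t=t_0$. So it is continuous and nondecreasing on $[0,t_0]$.
\end{proof}

Without neutrality, the same method gives a majorant of the form proposed in \cite{BW}, with the norm parameter shifted by the Gram constant. This is the bound to which the tree formula of \cite{BK} also leads. We include it so that all even interactions are covered.

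\begin{prop}\label{even}
Let $f$ be any even bare action and let $t>0$. Suppose that
\[
z_0+\gamma(t)+\tau(t)(\Fz)'(w)\le w\qquad\text{for some }z_0,w>0 .
\]
Then $Z(t)\ne0$. The solution of $\del_s\varphi=\frac12(\del_z\varphi)^2$ with $\varphi(0,z)=\Fz(z+\gamma(t))$ converges for $|s|\le\tau(t)$ and $|z|\le z_0$, and $F_k(t)$ is at most the coefficient of $z^{2k}$ in $\varphi(\tau(t),z)$. The hypothesis is satisfied whenever $(\ref{cond})$ holds with $2H$ in place of $H$.
\end{prop}

\begin{proof}
Apply Lemma \ref{HJlemma} with $V=(\Fz)'$, $g=\gamma(t)$ and $p_0=w$. It shows that the series $p$ of Proposition \ref{solve}(c) converges at $(\lambda,z)=(1,z_0)$. Hence $\langle f\rangle(0)$ converges absolutely for $|\lambda|\le1$, and (\ref{dlog}) excludes zeros of the partition function as before. By (\ref{I4}) we have $[\langle\del_if\rangle]\preceq(\Fz)'(p)=u(\lambda\tau(t),z)$, which gives the bound on $F_k(t)$.

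For the last statement put $w^2=\rho_0$ and $x=\tau(t)(\Fz)'(w)/w$. The assumption says that $\gamma(t)^2/w^2<1-2x$. Since $1-2x\le(1-x)^2$ and $x<\frac12$, we get $\gamma(t)+xw<w$.
\end{proof}

We now show that neither the time $t_*$ nor the bounds (\ref{corr}) can be improved.

\begin{theo}\label{sharp}
Let $\Fz\ne0$ and $K\in\bN$ be arbitrary, and let $\gamma(t)^2=t$ and $\tau(t)=Kt$. There is a sequence of models, indexed by $N$, with neutral bare actions satisfying $f_m=\Fz_m$ for $m\le N$, which has the following properties.
\begin{enumerate}
\item[(a)] For large $N$ the function $Z(t)$ has a first positive zero $t_N$, and $t_N\to t_*$. The coefficient $F_1(t)$ is unbounded as $t\uparrow t_N$.
\item[(b)] There is no constant $B$ such that, for infinitely many $N$, the effective action exists at $t_*$ and satisfies $F_k(t_*)\le B^k$ for all $k$.
\item[(c)] Let $0<t<t_*$ and $k\ge1$. For suitable sets $J$ with $|J|=2k$, every coefficient on the left hand sides of $(\ref{corr})$ converges, as $N\to\infty$, to the corresponding coefficient on the right.
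\end{enumerate}
\end{theo}

For these data, therefore, the neutral models have a common majorant on $[0,t_0]$ with positive radius of convergence in $z$ if and only if $t_0<t_*$.

\begin{proof}
Let $n=NK$, and label the sites by $x=(a,\mu)$ with $1\le a\le N$ and $1\le\mu\le K$. Set $C(t)_{(a,\mu),(a',\mu')}=t\,\delta_{aa'}$. Then $\sqrt t$ is a Gram constant and $\|A(t)\|=Kt$. Define
\[
\nu_a=\frac1K\sum_{\mu}\psi_{(a,\mu)}\bar\psi_{(a,\mu)},\qquad
f=\sum_{\emptyset\ne X\subset\{1,\dots,N\}}c_{|X|}\prod_{a\in X}\nu_a,\qquad
c_m=\frac{2mK\Fz_m}{\binom{N-1}{m-1}} .
\]
Each generator occurs in $\binom{N-1}{m-1}K^{m-1}$ monomials of degree $2m$, and each of these has coefficient $\pm c_mK^{-m}$. So $f_m=\Fz_m$ for $m\le N$.

The Gaussian expectation factorizes over $a$. Each block of $C(t)$ has rank one, so $\E_{A(t)}[\nu_a]=t$ and $\E_{A(t)}[\nu_a^l]=0$ for $l\ge2$. Hence $\E_{A(t)}[e^{-\lambda f}]=Z_N$, where
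\[
Z_j=\sum_{\mathcal X}\ \prod_{X\in\mathcal X}\big(-\lambda c_{|X|}t^{|X|}\big),\qquad 0\le j\le N,
\]
and $\mathcal X$ runs over the families of pairwise disjoint nonempty subsets of $\{1,\dots,j\}$. Sorting the families by the set that contains $j$, if any, we find
\begin{equation}\label{Zrec}
Z_j=Z_{j-1}-\lambda K\sum_{m=1}^j2m\Fz_m\,\theta_{m,j}\,t^mZ_{j-m},\qquad\theta_{m,j}=\binom{j-1}{m-1}\Big/\binom{N-1}{m-1}.
\end{equation}
In terms of $r_j=tZ_{j-1}/Z_j$ this reads
\begin{equation}\label{rrec}
r_j=t+\lambda Kt\sum_{m=1}^j2m\Fz_m\,\theta_{m,j}\;r_jr_{j-1}\cdots r_{j-m+1}.
\end{equation}
The numbers $\theta_{m,j}\in[0,1]$ are nondecreasing in $j$. For fixed $m$ and $i$, $\theta_{m,N-i}\to1$ as $N\to\infty$.

\smallskip
(c) By (\ref{rrec}) and induction on the order in $\lambda$, we have $0\preceq r_j\preceq\rho$. A second induction on the order, with dominated convergence in the sum over $m$, shows that $r_{N-i}\to\rho$ coefficientwise for each fixed $i\ge0$. Now take $\Psi_J=\pm\prod_{a>N-k}\psi_{(a,1)}\bar\psi_{(a,1)}$. Then
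\[
\pm\langle\Psi_J\rangle(0)=t^kZ_{N-k}/Z_N=r_N\cdots r_{N-k+1}\longrightarrow\rho^k .
\]
Similarly, $c_m\binom Nm=2n\Fz_m$ gives $\frac1{2n}\langle f\rangle(0)=\sum_{m\le N}\Fz_m\,r_N\cdots r_{N-m+1}$. This converges coefficientwise to $\sum_m\Fz_m\rho^m$.

\smallskip
(a) Set $\lambda=1$. Since $\Fz\ne0$, the time $t_*$ is finite. If $\Fz$ is quadratic, then $Z(t)=(1-2K\Fz_1t)^N$ and $t_N=t_*$. So assume that $\Fz_{m_0}>0$ for some $m_0\ge2$. By Theorem \ref{main}, $Z$ has no zero in $[0,t_*)$. Let $t>0$, and suppose that for infinitely many $N$ there is no zero in $[0,t]$. We must show that $t\le t_*$.

For these $N$, all $Z_j$ are positive on $[0,t]$. Indeed, they equal $1$ at time $0$. At a first time at which one of them vanished, all would be nonnegative. Then (\ref{Zrec}) would give $Z_0\ge Z_1\ge\dots\ge Z_N$, and hence $Z_N=0$.

At time $t$ we thus have $t\le r_j<\infty$. Division of (\ref{rrec}) by $r_j$ gives
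\begin{equation}\label{rinv}
\frac t{r_j}=1-Kt\sum_{m=1}^j2m\Fz_m\,\theta_{m,j}\;r_{j-1}\cdots r_{j-m+1}.
\end{equation}
By induction on $j$ this implies $r_1\le r_2\le\dots\le r_N$. For $j=N\ge m_0$, the term $m=m_0$ shows that $2m_0K\Fz_{m_0}t^{m_0-1}r_{N-1}<1$. So $r_{N-1}$ is bounded uniformly in $N$.

Pass to a subsequence along which $r_{N-i}\to y_i$ for every $i\ge1$. The $y_i$ decrease to some $y\ge t$. By (\ref{rrec}) and Fatou's lemma, $y_i\ge t+KtH(y)$ for all $i$. Hence $y\ge t+KtH(y)$. Thus (\ref{cond}) holds with $\rho_0=y$ at all times smaller than $t$, and $t\le t_*$. This proves that $t_N$ exists for large $N$ and converges to $t_*$.

For $t<t_N$, (\ref{conv}) and (\ref{eff}) give $\dot Z/Z=-\frac12\Delta_{\dot A}f(t,\Psi)|_{\Psi=0}$. Since $|\dot A_{ij}|\le1$, it follows that $|\dot Z/Z|\le2nF_1(t)$. As $Z(t_N)=0$, the function $F_1$ cannot remain bounded as $t\uparrow t_N$.

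\smallskip
(b) Suppose that such a $B$ exists. Apply Proposition \ref{even} to the bare actions $f(t_*,\cdot)$, with $\sum_kB^kz^{2k}$ in place of $\Fz$. We obtain $s_0>0$, independent of $N$, such that
\[
Z(t_*+s)=Z(t_*)\,\E_{A(s)}[e^{-f(t_*,\cdot)}]\ne0\qquad\text{for }0\le s\le s_0
\]
and infinitely many $N$. This contradicts (a).
\end{proof}

\begin{rem}\label{remopt}
The condition is also optimal in terms of the constant $\sigma$ of \cite{KMS}. Take $N$ even, and let $\pi$ be an involution of $\{1,\dots,N\}$ without fixed points. Rename $\bar\psi_{(a,\mu)}$ as $\bar\psi_{(\pi a,\mu)}$. This changes no norm, and it turns $C$ into the symmetric matrix $C^+-C^-$, where $C^\pm=\frac t2(\delta_{aa'}\pm\delta_{\pi a,a'})$ are positive semidefinite. Thus $\sigma^2=2t$, in agreement with (\ref{dict}).
\end{rem}

\begin{rem}
Theorem \ref{sharp} concerns integer values of $\tau/\gamma^2$. Values below $1$ need not be considered, because $\|A\|$ bounds the operator norm of $C$, so that $\|A\|^{1/2}$ is always a Gram constant. For other values one can take $K=\lfloor\tau/\gamma^2\rfloor$, which gives optimality up to a factor $1+1/K$ in the coupling.
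\end{rem}

\section{Application to Quartic Interactions}\label{secQ}

\subsection{The optimal constant}
For $\Fz(z)=\alpha z^4$ we have $H(\rho)=4\alpha\rho^2$, and (\ref{cond}) becomes
\begin{equation}\label{sixteen}
16\,\alpha\,\tau(t)\,\gamma(t)^2<1 .
\end{equation}
The optimal bound (\ref{corr}) for the two-point function is given by the Catalan numbers,
\[
\rho(\lambda)=\gamma^2\sum_{\ell\ge0}\frac1{\ell+1}\binom{2\ell}\ell\,(4\lambda\alpha\tau\gamma^2)^\ell .
\]
The quartic condition in \cite[Section 5]{KMS} is $12\alpha\tau\sigma^2_{(0,t)}<\eta$, with a sufficiently small $\eta<1$. By (\ref{dict}) and Remark \ref{remopt}, the best value for neutral interactions is $\eta=3/2$. For quartic interactions that are not neutral, Proposition \ref{even} applies when $27\alpha\tau\gamma^2<1$.

\subsection{The $\Psi^4_d$ model}
Consider $D\ge2$ fermion components on a finite $d$-dimensional periodic lattice of spacing $\varepsilon$, with the interaction
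\[
f=\frac\kappa4\,\varepsilon^d\sum_x\Big(\sum_{a=1}^D\bar\psi_a(x)\psi_a(x)\Big)^2,\qquad\kappa\in\bC,
\]
studied in \cite[Section 6]{KMS}. It is neutral, and $\alpha=\frac18(D-1)|\kappa|\varepsilon^d$. Let the covariance be diagonal in $a$, with the heat kernel cutoff
\[
C_t=\int_{\Lambda_0^{-2}}^{\Lambda_t^{-2}}e^{-u(-\Delta+\mathrm m^2)}\,du,\qquad\Lambda_t=\Lambda_0e^{-t}.
\]
Here $\Delta$ is the lattice Laplacian, $\mathrm m>0$, and kernels are taken with respect to $\varepsilon^d\sum_x$. The kernel $C_t(x,y)$ is positive semidefinite and pointwise nonnegative. So we can take $\gamma(t)^2=C_t(0,0)$ and $\tau(t)=\sum_yC_t(0,y)\le\varepsilon^{-d}\mathrm m^{-2}$. By (\ref{sixteen}), the full flow, including its quadratic terms, is majorized for all $t\ge0$ provided that
\[
2(D-1)\,|\kappa|\;C_\infty(0,0)<\mathrm m^2 .
\]
No counterterms are present, so for $d\ge2$ this condition is not uniform in the ultraviolet cutoff. For $K=1$, the quartic model of Theorem \ref{sharp} is this same interaction on a single site, with $D=N$.

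\section{Conclusion}

For charge-conserving interactions, condition (\ref{intro}) marks the exact limit of what can be deduced from a Gram constant, a decay constant and the norms of the bare vertices. Up to this limit the effective action has a Hamilton-Jacobi majorant, and the correlation functions are dominated in every order by those of a large-$N$ vector model. At the limit, that model becomes singular. We do not claim that the individual coefficients $\phi_k(t)$ are optimal.

Two questions remain open. The first concerns interactions that violate charge conservation. For these, the best quartic constant lies between $16$ and $27$, and we have not determined it. The second concerns covariances that have a determinant bound but no good Gram representation, such as the time-ordered covariances of \cite{PS}. Lemma \ref{gram} does not provide the corresponding estimate for them.

\appendix

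\section{The Hamilton-Jacobi equation}\label{appA}

The following lemma is the method of characteristics for initial data with nonnegative coefficients.

\begin{lemma}\label{HJlemma}
Let $V$ be a power series with nonnegative coefficients, and let $g,\tau,z_0,p_0>0$ satisfy $z_0+g+\tau V(p_0)\le p_0$. Then the equation $u=V(z+g+su)$ has a unique solution $u(s,z)$ among power series with nonnegative coefficients, and $u(\tau,z_0)\le V(p_0)$. The series
\[
\varphi(s,z)=\int_0^zV(g+y)\,dy+\frac12\int_0^su(s',z)^2\,ds'
\]
converges for $|s|\le\tau$ and $|z|\le z_0$. It satisfies $\del_z\varphi=u$ and $\del_s\varphi=\frac12(\del_z\varphi)^2$.
\end{lemma}

\begin{proof}
The equation determines $u$ by recursion on the order in $s$. Put $u_0=0$ and $u_{l+1}=V(z+g+su_l)$. These series increase coefficientwise, and $u_l$ agrees with $u$ in all orders below $l$ in $s$. By the hypothesis and induction, $u_l(\tau,z_0)\le V(p_0)$. Monotone convergence gives the same bound for $u$, and the convergence of $\varphi$ follows.

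For $|s|<\tau$ and $|z|<z_0$, the point $p=z+g+su$ satisfies $|p|<p_0$. So we may differentiate the equation and obtain
\[
(1-sV'(p))\,\del_su=V'(p)\,u,\qquad(1-sV'(p))\,\del_zu=V'(p).
\]
Hence $\del_su=u\,\del_zu$ near the origin, and therefore as an identity of power series. This gives $\del_z\varphi=u(0,z)+\int_0^s\del_su\,ds'=u$. The equation for $\varphi$ follows.
\end{proof}

\section{The majorant equation of Kroschinsky, Marchetti and Salmhofer}\label{appB}

We explain why the result could not be obtained by continuing the majorant of \cite{KMS} in time. That majorant is defined by \cite[(5.1)]{KMS}, which reads
\begin{equation}\label{KMSeq}
\phi_k(t)=\sum_{m\ge k}\Fz_m\binom{2m}{2k}\sigma_{(0,t)}^{2(m-k)}+\frac12\int_0^t\|\dot A(s)\|\sum_{\substack{l,m\ge1\\ l+m>k}}\phi_l(s)\phi_m(s)\,\Gamma_{l,m}(\sigma_{(s,t)})\,ds .
\end{equation}
Here $\sigma^2_{(s,t)}=\int_s^t4\max_{\pm,x}\dot C^\pm_{xx}(s')\,ds'$ and
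\[
\Gamma_{l,m}(\xi)=4lm\,\xi^{2(l+m-1-k)}\sum_{\substack{k',k''\text{ odd}\\k'+k''=2k}}\binom{2l-1}{k'}\binom{2m-1}{k''}.
\]

\begin{prop}
Let $\Fz_2=\alpha>0$ and $t_0>0$. Suppose that there is $c>0$ with $\|\dot A(s)\|\ge c$ and $\sigma^2_{(s,t)}\ge c(t-s)$ for $0\le s\le t\le t_0$. Then $(\ref{KMSeq})$ has no solution on $[0,t_0]$ consisting of finite, nonnegative, nondecreasing functions.
\end{prop}

The hypotheses hold, for instance, when $C(t)$ is $t$ times the identity.

\begin{proof}
Suppose that there is such a solution, and let $R(t)$ be the radius of convergence of $\sum_k\phi_k(t)z^{2k}$. Clearly $\phi_2\ge\alpha$. For $k=j+1\ge2$, keep only the terms with $l=2$ and $k'=3$. Since $m\binom{2m-1}{2j-1}=j\binom{2m}{2j}$, we get
\begin{equation}\label{lower}
\phi_{j+1}(t)\ge4c\alpha j\int_0^t\sum_{m\ge j}\binom{2m}{2j}\sigma_{(s,t)}^{2(m-j)}\phi_m(s)\,ds .
\end{equation}
The term $m=j$ gives $\phi_j(t)\ge\alpha(4c\alpha t)^{j-2}$ for $j\ge2$, by induction. Hence $R(t)<\infty$ for $t>0$.

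Now let $0<s<s'<t\le t_0$ and $\xi=\sqrt{c(t-s')}$. Restricting the integral in (\ref{lower}) to $[s,s']$ and using monotonicity, we find
\[
\phi_{j+1}(t)\ge4c\alpha(s'-s)\sum_{m\ge j}\binom{2m}{2j}\xi^{2(m-j)}\phi_m(s),\qquad j\ge1 .
\]
The case $j=1$ shows that $\sum_m\phi_m(s)\xi^{2m}<\infty$, so $R(s)\ge\xi$. If $0<z<R(t)$, multiply by $z^{2j}$ and sum over $j$. Because $\sum_{j\ge0}\binom{2m}{2j}\xi^{2(m-j)}z^{2j}\ge\frac12(\xi+z)^{2m}$, we obtain $R(s)\ge\xi+z$. Letting $s'\downarrow s$, we conclude in all cases that
\[
R(s)\ge R(t)+\sqrt{c(t-s)} .
\]
Dividing $[t_0/2,t_0]$ into $L$ equal parts gives $R(t_0/2)\ge\sqrt{Lct_0/2}$ for every $L$. This contradicts $R(t_0/2)<\infty$.
\end{proof}

The existence statement in \cite[Theorem 5.1]{KMS} thus fails for the equation as written. The auxiliary Hamilton-Jacobi problem used in its proof is solvable, but its solution does not yield a solution of (\ref{KMSeq}). The intended conclusion, that the $F_k(t)$ have $n$-independent bounds for short times, is correct. It is contained in Theorem \ref{main} and Proposition \ref{even}.

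\end{document}
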